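\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Cr}{C_r^*}
\newcommand{\Cess}{C_{\mathrm{ess}}^*}
\newcommand{\Tame}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Grothendieck algebras as twisted groupoid algebras]
{Grothendieck $C^*$-algebras as\\ twisted groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Von Neumann algebras, Grothendieck spaces, twisted groupoid
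$C^*$-algebras, non-Hausdorff groupoids, controlled propagation,
$SAW^*$-algebras}


\begin{abstract}
We prove that a twisted groupoid $C^*$-algebra which is a Grothendieck
Banach space is subhomogeneous. The groupoid need not be Hausdorff or
\'etale, and the norm may be the reduced norm, the full norm, or any other
$C^*$-norm above the reduced one. The same holds for essential algebras of
\'etale groupoids. This classifies the von Neumann algebras and
$AW^*$-algebras that admit any of these models. It extends a theorem of
Buss, Garcia and Pacheco on von Neumann algebras that are reduced algebras
of Hausdorff groupoids.

We also solve the corresponding embedding problem. A Grothendieck
$C^*$-algebra embeds into a reduced twisted groupoid algebra if and only
if it is residually finite-dimensional. For a von Neumann algebra, this
means that it is finite of type~I.

An appendix shows that all $SAW^*$-algebras are Grothendieck spaces, so
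that both results apply to coronas of $\sigma$-unital $C^*$-algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

This paper identifies the von Neumann algebras that are full, reduced,
exotic or essential twisted groupoid $C^*$-algebras, for groupoids that
need not be Hausdorff. It also identifies those that embed into reduced
twisted groupoid algebras. Both obstructions come from a single property
of the underlying Banach space, so they apply to many other
$C^*$-algebras.

A Banach space is \emph{Grothendieck} if every weak-$*$ null sequence in
its dual is weakly null. We call a $C^*$-algebra Grothendieck if its
Banach space is. Examples are von Neumann algebras
\cite[Corollary~7]{Pfitzner}, $AW^*$-algebras and ultraproducts over
countably incomplete ultrafilters \cite[Proposition~1.2]{Kania}, and all
quotients of these. Appendix~\ref{sec:saw} adds the coronas of
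$\sigma$-unital $C^*$-algebras to the list.

Twisted groupoids provide models for a large class of $C^*$-algebras,
including all separable algebras with a Cartan subalgebra
\cite{Renault1980,Renault2008}. Buss, Garcia and Pacheco \cite{BGP1}
showed that $B(H)$, for infinite-dimensional $H$, is not the reduced
algebra of a twisted Hausdorff \'etale groupoid; a result of this kind is
also credited to Gao in \cite{FIT}. In \cite[Theorem~1.1 and
Appendix~A]{BGP2} they proved that a von Neumann algebra is the
\emph{reduced} algebra of a twisted \emph{Hausdorff} groupoid exactly when
it is subhomogeneous, that is, when its irreducible representations have
bounded finite dimension. Outside that setting their conclusions are
partial. For non-Hausdorff \'etale groupoids they show that the von
Neumann algebra is finite, and for full algebras they exclude the
quotients of $B(H)$.

Our main theorem removes the restrictions on the groupoid and on the norm,
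and it replaces von Neumann algebras by Grothendieck algebras. We call a
$C^*$-algebra \emph{monomial} if, in some faithful representation on a
space $\ell^2(I)$, it is generated by operators with at most one nonzero
matrix entry in each row and in each column.

\begin{theorem}[Main theorem]
\label{thm:main}
Let $A$ be a Grothendieck $C^*$-algebra, and consider the following
conditions.
\begin{enumerate}
\item $A\cong C^*_\nu(G,\Sigma;\lambda)$, where $G$ is a locally compact
      groupoid, not necessarily Hausdorff, $\lambda$ is a Haar system,
      $\Sigma$ is a twist, and $\nu$ is any $C^*$-norm on the convolution
      algebra that dominates the reduced norm.
\item $A\cong\Cess(G,\Sigma)$ for a twisted locally compact \'etale
      groupoid, not necessarily Hausdorff.
\item $A$ is monomial.
\item $A$ is subhomogeneous.
\item $A\cong\prod_{n=1}^{d}M_n(C(X_n))$ for some $d\geq1$ and compact
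      Hausdorff spaces $X_n$, possibly empty.
\end{enumerate}
Each of \textup{(1)}, \textup{(2)} and \textup{(3)} implies \textup{(4)}.
Moreover, every groupoid as in \textup{(1)} satisfies
\[
        \sup_{u\in G^{(0)}}|s^{-1}(u)|<\infty .
\]
If $A$ is a von Neumann algebra, or more generally an $AW^*$-algebra, then
all five conditions are equivalent.
\end{theorem}

For instance, $\prod_{n\geq1}M_n(\C)$ and the factors of type
$\mathrm{II}_1$ are not full, reduced or essential algebras of any twisted
groupoid. The same is true of every ultrapower or corona as above that is
not subhomogeneous. Condition (3) also covers the Borel completions
introduced in \cite{BGP2}, and the algebras generated by quasi-regular
representations of discrete groups.

The second theorem concerns subalgebras. Let $S(I)$ be the norm closure of
the operators on $\ell^2(I)$ with boundedly many nonzero entries in each
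row and column; for countable $I$ this algebra is due to Manuilov
\cite{Manuilov}. In the terminology of \cite{BGP2}, a $C^*$-algebra has
\emph{controlled propagation} if it embeds into some $S(I)$. A von Neumann
algebra with this property is finite \cite[Theorem~1.2]{BGP2}. In the
other direction, Nishikawa \cite{Nishikawa} has embedded $\prod_nM_n(\C)$
into $S(\mathbb N)$. These two results leave the algebras of type
$\mathrm{II}_1$ undecided.

\begin{theorem}[Embedding theorem]
\label{thm:embedding}
For a Grothendieck $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ embeds into $\Cr(G,\Sigma;\lambda)$ for some twisted locally
      compact groupoid with Haar system, not necessarily Hausdorff or
      \'etale.
\item $A$ has controlled propagation.
\item $A$ is residually finite-dimensional.
\end{enumerate}
In that case one can take $G$ Hausdorff, principal and \'etale, and
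$\Sigma$ trivial. A von Neumann algebra or $AW^*$-algebra satisfies these
conditions if and only if it is finite of type~$\mathrm I$.
\end{theorem}

The new implications are (1)$\Rightarrow$(3) and (2)$\Rightarrow$(3).
Their converses follow from Nishikawa's theorem. For uniform Roe algebras
of uniformly locally finite \emph{metric} spaces the answer is more
restrictive: $L^\infty[0,1]$ does not embed, by Baudier, Braga, Farah,
Vignati and Willett \cite{BBFVW}, and neither does $\prod_nM_n(\C)$, by
Ozawa \cite{Ozawa}.

The proofs do not use the classification in \cite{BGP2}, but two ideas
come from that paper. One is that a sparse operator cannot spread a vector
evenly over many coordinates. The other is the relevance of the
Grothendieck property, which is applied there to isotropy group algebras.
Here we apply it to the whole algebra, where it lets us construct the
spreading operator in a weak closure. The plan of finding weak-$*$ null
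functionals that are detected by orthogonal elements goes back to
Cembranos \cite{Cembranos}, and Kania \cite{Kania} used it for
$C^*$-tensor products.

Section~\ref{sec:inputs} introduces a class of operators, called tame,
which contains both the sparse matrices and the regular convolution
operators. Section~\ref{sec:atomic} proves that the weak closure of a
Grothendieck algebra of tame operators is a product of matrix algebras.
Section~\ref{sec:bounded} bounds the number of basis vectors that such an
algebra can move onto one another. Theorems~\ref{thm:main}
and~\ref{thm:embedding} are deduced in Sections~\ref{sec:classification}
and~\ref{sec:embedding}. Nothing is assumed to be separable or second
countable, and homomorphisms need not be unital or normal.

\section{Standard inputs and notation}
\label{sec:inputs}

\subsection{Grothendieck algebras and subhomogeneity}

The Grothendieck property passes to quotients. Outside the appendix, we
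use it only through this fact and the next lemma.

\begin{lemma}[Passage to the weak closure]
\label{lem:weak-closure}
Let $A\subseteq B(H)$ be a Grothendieck $C^*$-algebra with weak operator
closure $N$, and let $(\xi_n)$ and $(\eta_n)$ be bounded sequences in $H$.
If $\langle a\xi_n,\eta_n\rangle\to0$ for every $a\in A$, then the same
holds for every $a\in N$.
\end{lemma}

\begin{proof}
The functionals $\varphi_n=\langle\,\cdot\,\xi_n,\eta_n\rangle$ are
weak-$*$ null in $A^*$, hence weakly null. The inclusion of $A$ extends to
a normal surjection $\pi\colon A^{**}\to N$, and
$x(\varphi_n)=\langle\pi(x)\xi_n,\eta_n\rangle$ for $x\in A^{**}$.
\end{proof}

The following consequence of the Amitsur--Levitzki theorem is well known;
compare \cite[IV.1.4]{Blackadar}.

\begin{lemma}[Dense subalgebras of bounded degree]
\label{lem:identity}
Suppose that a dense $*$-subalgebra of a $C^*$-algebra $A$ has a
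separating family of representations of dimension at most $d$. Then every
irreducible representation of $A$ has dimension at most $d$.
\end{lemma}

\begin{proof}
The standard polynomial of degree $2d$ vanishes identically on $M_n(\C)$
if and only if $n\leq d$. It therefore vanishes on the dense subalgebra,
and so on $A$. Being multilinear, it also vanishes on the weak closure
$B(K)$ of the image of an irreducible representation on $K$. Hence
$\dim K\leq d$.
\end{proof}

We also need the type decomposition of an $AW^*$-algebra $M$; see
\cite[\S\S15--19]{Berberian}. It gives
\begin{equation}
\label{eq:types}
        M\cong M_0\oplus\prod_{n\geq1}M_n(C(X_n)),
\end{equation}
where the $X_n$ are compact Hausdorff, possibly empty, and $M_0$ is the
sum of the properly infinite part and the type $\mathrm{II}_1$ part. For
every $k$, the unit of $M_0$ is a sum of $2^k$ equivalent orthogonal
projections. Thus $M_0$ has no nonzero finite-dimensional representation.

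\subsection{Groupoids, twists, and completions}

References for this subsection are \cite{Renault1980,Renault2008}, and
\cite{MW,Tu} for the non-Hausdorff case. In a \emph{locally compact
groupoid} $G$, we require that each point have a compact Hausdorff
neighbourhood and that $G^{(0)}$ be Hausdorff. The fibres $G_u=s^{-1}(u)$
and $G^u=r^{-1}(u)$ are then closed, locally compact and Hausdorff. Haar
systems $\lambda=(\lambda^u)$ are continuous and of full support, and
$\lambda_u$ is the measure on $G_u$ obtained from $\lambda^u$ by
inversion.

Let $\Sigma$ be a twist over $G$ and let $L$ be its Fell line bundle. The
convolution algebra $C_c(G,L)$ is spanned by the spaces $C_c(V,L)$, with
$V\subseteq G$ open and Hausdorff and with sections extended by zero. The
quantity
\[
 \|f\|_I=\sup_{u\in G^{(0)}}
 \max\Bigl\{\int|f|\,d\lambda^u,\ \int|f|\,d\lambda_u\Bigr\}
\]
is finite on $C_c(G,L)$. The regular representation $\pi_u$ acts on
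$L^2(G_u,L,\lambda_u)$ by
\[
 (\pi_u(f)\xi)(\gamma)
 =\int_{G_u}f(\gamma\eta^{-1})\xi(\eta)\,d\lambda_u(\eta).
\]
Each $\pi_u$ is nondegenerate, and together they separate $C_c(G,L)$.
Their direct sum $\Lambda$ defines the reduced norm and the algebra
$\Cr(G,\Sigma;\lambda)$. If $\nu$ is a $C^*$-norm dominating the reduced
norm, its completion $C^*_\nu(G,\Sigma;\lambda)$ has
$\Cr(G,\Sigma;\lambda)$ as a quotient. The full algebra is one such
completion.

For \'etale $G$ we use counting measures and omit $\lambda$. Let
$\mathfrak B$ be the $C^*$-algebra of bounded Borel functions on
$G^{(0)}$, and let $\mathfrak M$ be the closed ideal of those that vanish
off a meagre set. Restriction of sections to $G^{(0)}$ extends to a
positive contraction $E\colon\Cr(G,\Sigma)\to\mathfrak B$. The
\emph{essential algebra} of Kwa\'sniewski and Meyer \cite{KM} is
\[
        \Cess(G,\Sigma)=\Cr(G,\Sigma)/J,
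\]
where $J$ is the largest closed ideal with $E(J)\subseteq\mathfrak M$. If
$G$ is Hausdorff, then $J=0$.

\subsection{Sparse matrices and tame operators}

Write $S_m(I)$ for the set of bounded operators on $\ell^2(I)$ with at
most $m$ nonzero entries in each row and each column. Thus $S(I)$ is the
norm closure of $\bigcup_mS_m(I)$. We have
$S_m(I)+S_n(I)\subseteq S_{m+n}(I)$ and $S_m(I)S_n(I)\subseteq S_{mn}(I)$.

To include groupoids that are not \'etale, we work in a larger setting.
Let $\Omega$ be a locally compact Hausdorff space with a Hermitian line
bundle and a Radon measure $\mu$ of full support. Let $H$ be the Hilbert
space of square-integrable sections. Its elements are represented by Borel
sections vanishing off $\sigma$-compact sets. For a Borel set $U$, let
$P_U$ be multiplication by the indicator function of $U$.

\begin{definition}[Tame operators]
An operator $T\in B(H)$ is \emph{$m$-tame} if
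\[
 \|T\xi\|_\infty\leq m\|\xi\|_2
 \quad\text{and}\quad
 \|T\xi\|_1\leq m\|\xi\|_1
 \qquad(\xi\in H).
\]
The operators that are $m$-tame for some $m>0$ form a linear space, whose
norm closure we denote by $\Tame(\Omega)$.
\end{definition}

A set $I$ is given the counting measure and the trivial bundle. For a
twisted groupoid with Haar system, let $\Omega_G$ be the topological
disjoint union of the fibres $G_u$, with the measures $\lambda_u$ and the
bundle $L$. The corresponding Hilbert space is the space of $\Lambda$.

\begin{lemma}[The two basic examples]
\label{lem:examples}
One has $S(I)\subseteq\Tame(I)$ and
$\Lambda(\Cr(G,\Sigma;\lambda))\subseteq\Tame(\Omega_G)$.
\end{lemma}

\begin{proof}
An operator $T\in S_m(I)$ is $m\|T\|$-tame. For the second inclusion, it
suffices to consider $f\in C_c(V,L)$ with $V$ open and Hausdorff.
Invariance of the Haar system gives
\[
 \int_{G_u}|f(\gamma\eta^{-1})|\,d\lambda_u(\gamma)\leq\|f\|_I,
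 \qquad
 \int_{G_u}|f(\gamma\eta^{-1})|^2\,d\lambda_u(\eta)
 \leq\|f\|_\infty\|f\|_I.
\]
The first inequality and Tonelli's theorem yield
$\|\Lambda(f)\xi\|_1\leq\|f\|_I\|\xi\|_1$. The second and the
Cauchy--Schwarz inequality yield
$\|\Lambda(f)\xi\|_\infty\leq(\|f\|_\infty\|f\|_I)^{1/2}\|\xi\|_2$.
\end{proof}

\begin{lemma}[Compactness and decay]
\label{lem:tame}
Let $T\in\Tame(\Omega)$.
\begin{enumerate}
\item If $\mu(U)<\infty$, then $P_UT$ is compact.
\item Let $(\xi_n)$ and $(\eta_n)$ be bounded sequences in $H$. Suppose
      that there are integrable $\xi_n'\in H$ and bounded $\eta_n'\in H$
      with
      \[
       \|\xi_n-\xi_n'\|_2+\|\eta_n-\eta_n'\|_2\to0,
       \qquad
       \|\xi_n'\|_1\|\eta_n'\|_\infty\to0.
      \]
      Then $\langle T\xi_n,\eta_n\rangle\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conclusions pass to norm limits, so assume that $T$ is $m$-tame.

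For (1), let $h_1,\ldots,h_k$ be orthonormal. For each unit vector
$c\in\C^k$ we have $|\sum_jc_jTh_j|\leq m$ almost everywhere. Letting $c$
range over a countable dense set gives $\sum_j|Th_j|^2\leq m^2$ almost
everywhere. Integration over $U$ shows that $P_UT$ is Hilbert--Schmidt.

For (2), use
$|\langle T\xi_n',\eta_n'\rangle|\leq m\|\xi_n'\|_1\|\eta_n'\|_\infty$.
\end{proof}

\section{The diffuse obstruction}
\label{sec:atomic}

In this section $A\subseteq B(H)$ is a Grothendieck $C^*$-algebra
contained in $\Tame(\Omega)$. Its weak operator closure is $N$, and $q$ is
the unit of $N$, that is, the projection onto $\overline{AH}$. By
Lemma~\ref{lem:weak-closure}, the conclusion of Lemma~\ref{lem:tame}(2)
holds for every $T\in N$. We show that this fails as soon as $N$ has a
diffuse abelian subalgebra.

\subsection{Spreading a vector by a contraction}

The first lemma is the classical fourth-moment proof of Khintchine's
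inequality, written with operator coefficients.

\begin{lemma}[Random phases]
\label{lem:phases}
Let $R\subseteq B(H)$ be a weakly closed $*$-algebra and let $\xi$ be a
unit vector. Let $v_1,\ldots,v_d\in R$ be contractions such that
$v_1\xi,\ldots,v_d\xi$ are orthonormal. Then there are
$t_1,\ldots,t_d\in\mathbb T$ and a contraction $w\in R$ with
\[
 \Bigl\langle w\xi,\ \frac1{\sqrt d}\sum_{j=1}^dt_jv_j\xi\Bigr\rangle
 \geq\frac1{\sqrt2}.
\]
\end{lemma}

\begin{proof}
Put $b=d^{-1/2}\sum_jt_jv_j$ and $m_k=\langle|b|^k\xi,\xi\rangle$. For
every choice of phases, $m_2=1$. Choose the $t_j$ independently and
uniformly in $\mathbb T$. The mean of
$\overline{t_i}\,t_j\overline{t_k}\,t_l$ vanishes unless $(i,k)$ equals
$(j,l)$ or $(l,j)$. The mean of $(b^*b)^2$ is therefore $d^{-2}$ times a
sum of at most $2d^2$ contractions, and we can fix phases with
$m_4\leq2$.

H\"older's inequality for the spectral measure of $|b|$ gives
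$1=m_2\leq m_1^{2/3}m_4^{1/3}$, so $m_1\geq2^{-1/2}$. If $b=w|b|$ is the
polar decomposition, then $w\in R$ and $\langle w\xi,b\xi\rangle=m_1$.
\end{proof}

\subsection{Flat vectors in the essential subspace}

\begin{lemma}[Local compactness of the unit]
\label{lem:unit}
\leavevmode
\begin{enumerate}
\item If $\mu(U)<\infty$, then $P_Uq$ is compact.
\item For every $\delta>0$ there is $K>0$ such that
      $\|P_{\{|\zeta|>K\}}\zeta\|_2\leq\delta$ for all unit vectors
      $\zeta\in qH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\zeta_n)$ be a weakly null sequence in $qH$. For $a\in A$, the
operator $P_Ua$ is compact, so $\langle a\zeta_n,P_U\zeta_n\rangle\to0$.
By Lemma~\ref{lem:weak-closure}, we may replace $a$ by $q$. This gives
$\|P_U\zeta_n\|_2\to0$ and proves (1).

If (2) fails for some $\delta$, there are unit vectors $\zeta_k\in qH$
such that $\|P_{U_k}\zeta_k\|_2>\delta$, where $U_k=\{|\zeta_k|>2^k\}$.
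Since $\mu(U_k)\leq4^{-k}$, the set $U=\bigcup_kU_k$ has finite measure
and $P_{U_k}\to0$ strongly. By (1), the operators
$P_{U_k}q=P_{U_k}P_Uq$ tend to zero in norm, a contradiction.
\end{proof}

The next step is a disjointification in the style of Kadec and
Pe\l czy\'nski; for a discrete version, see \cite[Lemma~3.1]{BGP2}.

\begin{lemma}[Flat averages]
\label{lem:flat}
Let $(\zeta_k)_{k\geq1}$ be orthonormal in $qH$, and let
$\delta,\varepsilon>0$. There are indices $k_1<\cdots<k_d$ with the
following property. For all $t_1,\ldots,t_d\in\mathbb T$, the vector
$\eta=d^{-1/2}\sum_jt_j\zeta_{k_j}$ admits $\eta'\in H$ with
\[
        \|\eta-\eta'\|_2\leq2\delta,
        \qquad \|\eta'\|_\infty\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
Take $K$ from Lemma~\ref{lem:unit}(2), and choose $d$ with
$K/\sqrt d\leq\varepsilon$. We select indices $k_j$ and pairwise disjoint
sets $U_j$ of finite measure such that
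\[
        \|(1-P_{U_j})\zeta_{k_j}\|_2\leq\delta/\sqrt d .
\]
Suppose that the first $j-1$ choices have been made, and put
$U=U_1\cup\cdots\cup U_{j-1}$. By Lemma~\ref{lem:unit}(1), there is an
index $k_j$ beyond the earlier ones with
$\|P_U\zeta_{k_j}\|_2<\delta/\sqrt d$. Then
$U_j=\{|\zeta_{k_j}|>c\}\setminus U$ works for small $c>0$.

Set $V_j=U_j\cap\{|\zeta_{k_j}|\leq K\}$ and
$\eta'=d^{-1/2}\sum_jt_jP_{V_j}\zeta_{k_j}$. The $V_j$ are disjoint, so
$\|\eta'\|_\infty\leq K/\sqrt d$. Furthermore,
\[
 \eta-\eta'
 =\frac1{\sqrt d}\sum_jt_j(1-P_{U_j})\zeta_{k_j}
  +\frac1{\sqrt d}\sum_jt_jP_{U_j\setminus V_j}\zeta_{k_j}.
\]
The first term has norm at most $\delta$ by the triangle inequality. In
the second term the $d$ summands are orthogonal and have norm at most
$\delta$, so this term also has norm at most $\delta$.
\end{proof}

\subsection{The weak closure is a product of matrix algebras}

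\begin{theorem}[Atomicity]
\label{thm:atomic}
The weak closure of a Grothendieck $C^*$-algebra
$A\subseteq\Tame(\Omega)$ is a product of matrix algebras. In particular,
$A$ is residually finite-dimensional.
\end{theorem}

\begin{proof}
Suppose that $N$ is not such a product. Then it has a nonzero central
summand without minimal projections, or a summand $B(K)$ with
$\dim K=\infty$. In both cases $N$ contains a nonzero weakly closed
abelian $*$-algebra $C$ without minimal projections. Choose pairwise
orthogonal nonzero projections $p_n\in C$ and unit vectors
$\xi_n\in p_nH$. Choose also integrable $\xi_n'\in H$ with
$\|\xi_n-\xi_n'\|_2\leq1/n$.

Fix $n$. Since $p_nC$ has no minimal projections, each of its projections
splits into two on which the normal state
$\langle\,\cdot\,\xi_n,\xi_n\rangle$ takes equal values. Repeated halving
of $p_n$ produces Rademacher elements $r_1,r_2,\ldots\in p_nC$. These are
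self-adjoint contractions for which the vectors $r_k\xi_n$ are
orthonormal.

Apply Lemma~\ref{lem:flat} to these vectors, with $\delta=1/n$ and
$\varepsilon=n^{-1}(1+\|\xi_n'\|_1)^{-1}$. Then apply
Lemma~\ref{lem:phases} to the selected elements
$r_{k_1},\ldots,r_{k_d}$ of $p_nC$. We obtain a unit vector $\eta_n$, a
vector $\eta_n'$, and a contraction $w_n\in p_nC$ with
\[
 \|\eta_n-\eta_n'\|_2\leq\frac2n,\qquad
 \|\xi_n'\|_1\|\eta_n'\|_\infty\leq\frac1n,\qquad
 \langle w_n\xi_n,\eta_n\rangle\geq\frac1{\sqrt2}.
\]

By Lemmas~\ref{lem:tame}(2) and~\ref{lem:weak-closure},
$\langle w\xi_n,\eta_n\rangle\to0$ for every $w\in N$. However, the strong
sum $w=\sum_nw_n$ belongs to $N$ and satisfies $w\xi_n=w_n\xi_n$ for all
$n$. This is a contradiction.
\end{proof}

\section{Transitive sets and bounded fibres}
\label{sec:bounded}

\subsection{The transitivity obstruction}

Assume in this subsection that $\Omega$ is discrete. For $i\in\Omega$, put
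$\mu_i=\mu(\{i\})>0$ and fix a unit vector $e_i\in H$ supported at $i$.
Then $(e_i)$ is an orthonormal basis, and
\begin{equation}
\label{eq:weights}
        \|e_i\|_1=\mu_i^{1/2},\qquad \|e_i\|_\infty=\mu_i^{-1/2}.
\end{equation}

\begin{definition}[Transitive set]
Let $A\subseteq B(H)$ be a $C^*$-algebra. A set $F\subseteq\Omega$ is
\emph{$A$-transitive} if for all $i,j\in F$ there is a contraction
$v\in A$ with $ve_j=e_i$.
\end{definition}

\begin{lemma}[Isolated entries]
\label{lem:isolated}
Suppose that the $(i,j)$ entry of $a\in A$ is nonzero, and that all other
entries in row $i$ and in column $j$ vanish. Then $ve_j=e_i$ for some
contraction $v\in A$.
\end{lemma}

\begin{proof}
After scaling, $ae_j=e_i$ and $a^*e_i=e_j$. Take $v=a\,g(a^*a)$, where
$g(t)=\max\{1,t\}^{-1/2}$.
\end{proof}

\begin{theorem}[Bounded transitive sets]
\label{thm:transitive}
Let $\Omega$ be discrete and let $A\subseteq\Tame(\Omega)$ be a
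Grothendieck $C^*$-algebra. Then there is an integer $d$ such that every
$A$-transitive set has at most $d$ elements.
\end{theorem}

\begin{proof}
Let $N$ and $q$ be as in Section~\ref{sec:atomic}. Let $\mathcal Z$ be the
set of central projections $z\in N$ with $\dim zN<\infty$. By
Theorem~\ref{thm:atomic}, $\mathcal Z$ is a directed set which increases
to $q$.

\smallskip
\noindent\emph{Step 1: large transitive sets escape finite-dimensional
summands.}
Let $F$ be a finite $A$-transitive set, let $j\in F$, and let
$z\in\mathcal Z$. We claim that
\begin{equation}
\label{eq:escape}
        \|ze_j\|^2\leq\frac{\dim zN}{|F|}.
\end{equation}
For $i\in F$, choose a contraction $v\in A$ with $ve_j=e_i$. Then
$ze_i=vze_j$. Hence $\|ze_i\|\leq\|ze_j\|$, and equality holds by
symmetry. Also, $ze_i$ lies in the subspace $zNe_j$ of $zH$. If $P$ is the
projection onto this subspace, then $Pe_i=Pze_i=ze_i$. Consequently,
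\[
 |F|\,\|ze_j\|^2=\sum_{i\in F}\|Pe_i\|^2
 \leq\operatorname{rank}P\leq\dim zN .
\]

\smallskip
\noindent\emph{Step 2: orthogonal central supports.}
Suppose that the theorem fails. Subsets of transitive sets are transitive,
so there are arbitrarily large finite transitive sets. Put $z_0=0$. Given
$z_{n-1}\in\mathcal Z$, choose a finite transitive set $F_n$ with
\[
        |F_n|\geq n^2(1+\dim z_{n-1}N).
\]
Let $j_n\in F_n$ be a point of least measure, and put $\xi_n=e_{j_n}$.
Transitivity implies $\xi_n\in qH$, so there is $z_n\geq z_{n-1}$ in
$\mathcal Z$ with $\|(1-z_n)\xi_n\|\leq1/n$. The central projections
$p_n=z_n-z_{n-1}$ are pairwise orthogonal, and \eqref{eq:escape} gives
\begin{equation}
\label{eq:support}
        \|(1-p_n)\xi_n\|\leq2/n.
\end{equation}

\smallskip
\noindent\emph{Step 3: the spreading operator.}
Apply Lemma~\ref{lem:phases} to contractions in $A$ that send $\xi_n$ to
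the vectors $e_i$, $i\in F_n$. This gives a contraction $w_n\in N$ and
phases $t_{n,i}$ such that
\[
 \langle w_n\xi_n,\eta_n\rangle\geq\frac1{\sqrt2},
 \qquad\text{where}\quad
 \eta_n=|F_n|^{-1/2}\sum_{i\in F_n}t_{n,i}e_i.
\]
The strong sum $w=\sum_np_nw_n$ is a contraction in $N$, and
$(w-w_n)p_n=0$. By \eqref{eq:support},
\[
        |\langle w\xi_n,\eta_n\rangle|\geq\frac1{\sqrt2}-\frac4n .
\]
On the other hand, \eqref{eq:weights} and the choice of $j_n$ give
$\|\xi_n\|_1\|\eta_n\|_\infty=|F_n|^{-1/2}\to0$. Lemmas~\ref{lem:tame}(2)
and~\ref{lem:weak-closure} then force
$\langle w\xi_n,\eta_n\rangle\to0$, a contradiction.
\end{proof}

\subsection{Source fibres}

\begin{proposition}[Bounded fibres]
\label{prop:fibres}
Let $G$ be a locally compact groupoid with Haar system $\lambda$ and twist
$\Sigma$. If $\Cr(G,\Sigma;\lambda)$ is Grothendieck, then
$\sup_u|G_u|<\infty$.
\end{proposition}

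\begin{proof}
Put $A=\Lambda(\Cr(G,\Sigma;\lambda))$. This algebra lies in
$\Tame(\Omega_G)$ by Lemma~\ref{lem:examples}, and it acts
nondegenerately, so $q=1$.

\smallskip
\noindent\emph{The fibres are discrete.}
We argue as in \cite[Appendix~A]{BGP2}, with Lemma~\ref{lem:unit} in place
of unitality. Let $U\subseteq G_u$ be open and relatively compact. By
Lemma~\ref{lem:unit}(1), the projection $P_U$ has finite rank. An infinite
Hausdorff space contains arbitrarily many disjoint nonempty open sets, and
$\lambda_u$ has full support. So $U$ is finite. It follows that every
$G_u$ is discrete, and by inversion so is every $G^u$.

\smallskip
\noindent\emph{The fibres are transitive.}
Let $\alpha,\beta\in G_u$ and put $\gamma=\alpha\beta^{-1}$. By
discreteness, $\gamma$ has an open Hausdorff neighbourhood $V$ that meets
$G_{s(\gamma)}\cup G^{r(\gamma)}$ only in $\gamma$. Choose
$f\in C_c(V,L)$ with $f(\gamma)\neq0$. For $\zeta,\eta\in G_u$, the
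$(\zeta,\eta)$ entry of $\pi_u(f)$ is nonzero exactly when
$f(\zeta\eta^{-1})\neq0$. Now $\zeta\beta^{-1}\in G_{s(\gamma)}$ and
$\alpha\eta^{-1}\in G^{r(\gamma)}$. Hence the $(\alpha,\beta)$ entry of
$\Lambda(f)$ is nonzero, and it is the only nonzero entry in its row and
column. By Lemma~\ref{lem:isolated}, $G_u$ is $A$-transitive.
Theorem~\ref{thm:transitive} completes the proof.
\end{proof}

\subsection{Monomial and essential algebras}

\begin{proposition}[Monomial algebras]
\label{prop:monomial}
Every monomial Grothendieck $C^*$-algebra is subhomogeneous.
\end{proposition}

\begin{proof}
Let $A\subseteq B(\ell^2(I))$ be generated by $\mathcal S=A\cap S_1(I)$.
Then $A\subseteq S(I)\subseteq\Tame(I)$. Write $i\sim j$ if some element
of $\mathcal S$ has a nonzero $(i,j)$ entry. Since $\mathcal S$ is closed
under products and adjoints, this is an equivalence relation on
$I_0=\{j:\mathcal Se_j\neq\{0\}\}$. For each class $F$, the subspace
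$\ell^2(F)$ reduces $A$, and $A$ vanishes on $\ell^2(I\setminus I_0)$.

The classes are $A$-transitive by Lemma~\ref{lem:isolated}, so their sizes
are bounded by Theorem~\ref{thm:transitive}. Now apply
Lemma~\ref{lem:identity}.
\end{proof}

\begin{lemma}[Essential algebras are monomial]
\label{lem:essential}
For every twisted locally compact \'etale groupoid, $\Cess(G,\Sigma)$ is
monomial.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $\mathfrak B$ that vanishes on
$\mathfrak M$. Let $(\pi_\chi,\xi_\chi)$ be the GNS representation of the
positive functional $\chi\circ E$, taken to be zero if the functional is
zero. The kernel of $\pi_\chi$ is the largest closed ideal annihilated by
$\chi\circ E$. The common kernel of these characters is $\mathfrak M$, so
$\bigcap_\chi\ker\pi_\chi=J$. Thus $\bigoplus_\chi\pi_\chi$ is a faithful
representation of $\Cess(G,\Sigma)$.

Let $\mathcal S$ be the union of the spaces $C_c(U,L)$ over all open
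bisections $U$. It is closed under products and adjoints, and it spans
$C_c(G,L)$. For $f\in C_c(U,L)$ and $g\in C_c(V,L)$ in $\mathcal S$,
\[
        E(g^**f)(u)=\sum_{\gamma\in G_u}g(\gamma)^*f(\gamma).
\]
If $u\notin s(U\cap V)$, this sum is zero. Otherwise $U$ and $V$ meet
$G_u$ in the same single arrow. Hence, in $\mathfrak B$,
\[
        |E(g^**f)|^2=\mathbf 1_{s(U\cap V)}\,E(f^**f)\,E(g^**g).
\]
Apply $\chi$, which takes the value $0$ or $1$ on the indicator function.
We find that $\pi_\chi(f)\xi_\chi$ and $\pi_\chi(g)\xi_\chi$ are either
orthogonal or proportional.

Choose one unit vector in each of the lines spanned by the nonzero vectors
$\pi_\chi(f)\xi_\chi$, $f\in\mathcal S$. These vectors form an orthonormal
basis of the GNS space. For $f\in\mathcal S$, both $\pi_\chi(f)$ and
$\pi_\chi(f)^*$ send each basis vector to a multiple of a basis vector. So
$\pi_\chi(f)$ has at most one nonzero entry in each row and column, and
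the same holds for the direct sum over $\chi$.
\end{proof}

\section{Proof of the classification theorem}
\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{\textup{(1)} $\Longrightarrow$ \textup{(4)}.}
The reduced algebra is a quotient of $A$, so it is Grothendieck. By
Proposition~\ref{prop:fibres}, $d=\sup_u|G_u|$ is finite. The regular
representations therefore have dimension at most $d$, and they separate
the dense subalgebra $C_c(G,L)$ of $A$. By Lemma~\ref{lem:identity}, $A$
is subhomogeneous.

\smallskip
\noindent\emph{\textup{(2)} $\Longrightarrow$ \textup{(3)}
$\Longrightarrow$ \textup{(4)}.}
These are Lemma~\ref{lem:essential} and Proposition~\ref{prop:monomial}.

\smallskip
\noindent\emph{\textup{(4)} $\Longrightarrow$ \textup{(5)} for
$AW^*$-algebras.}
Decompose $A$ as in \eqref{eq:types}, and let $d$ bound the dimensions of
its irreducible representations. The summand $M_0$ has no nonzero
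finite-dimensional representation, so it is zero. A point of $X_n$ gives
an irreducible representation of dimension $n$, so $X_n$ is empty for
$n>d$.

\smallskip
\noindent\emph{\textup{(5)} $\Longrightarrow$ \textup{(1)} and
\textup{(2)}.}
We use the same model as \cite{BGP2}. Let $G$ be the disjoint union, over
$n\leq d$, of the products of the space $X_n$ with the pair groupoid on
$n$ points. It is compact, Hausdorff, principal and \'etale. Its untwisted
convolution algebra is $\prod_{n\leq d}M_n(C(X_n))$, which is already a
$C^*$-algebra and so has only one $C^*$-norm. Hence
$A\cong\Cr(G)=\Cess(G)$.
\end{proof}

\section{Proof of the embedding theorem}
\label{sec:embedding}

The constructive half of Theorem~\ref{thm:embedding} rests on the
following result of Nishikawa \cite[Theorem~A and its proof]{Nishikawa}.
We include a proof for completeness. It follows his method, which combines
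Gaussian Markov operators with expanders.

\begin{proposition}[Nishikawa]
\label{prop:nishikawa}
There are finite sets $Y_n$ and isometries $V_n\colon\C^n\to\ell^2(Y_n)$
with the following property. For every $\varepsilon>0$ there is $m$ such
that $\dist(V_naV_n^*,S_m(Y_n))<\varepsilon$ for all $n$ and all
contractions $a\in M_n(\C)$.
\end{proposition}

\begin{proof}
Let $Q_k$ be the projection onto the constant vectors in $\C^k$. Fix a
family of expanders. It provides $D\in\mathbb N$, $\theta\in(0,1)$ and,
for infinitely many $k$, a contraction $R_k\in S_D(\{1,\ldots,k\})$ with
$\|R_k^r-Q_k\|\leq\theta^r$ for all $r\geq1$.

Fix $n$, and give $\mathbb R^n$ the standard Gaussian measure. Let
$\iota\colon\C^n\to L^2(\mathbb R^n)$ be the canonical isometry onto the
linear functions. For a real contraction $a$, the second quantization
$\Gamma(a)$ is a Markov operator which preserves the measure and acts as
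$a^{\otimes l}$ on the $l$th Wiener chaos \cite[Chapter~4]{Janson}. Hence
\[
 \bigl\|\iota a\iota^*-t^{-1}\bigl(\Gamma(ta)-\Gamma(0)\bigr)\bigr\|\leq t
 \qquad(0<t\leq1).
\]
Partition $\mathbb R^n$ into $K$ cells of equal measure, finely enough
that the associated conditional expectation $P$ satisfies
$\|(1-P)\iota\|\leq1/(2n)$. Identify the range of $P$ with $\C^K$. The
polar part $W\colon\C^n\to\C^K$ of $P\iota$ is an isometry, and
$\|W-P\iota\|\leq1/(2n)$.

The matrices $P\Gamma(ta)P$ and $P\Gamma(0)P$ are doubly stochastic. By
Birkhoff's theorem, we can choose $k$ among the sizes of our expanders so
that every doubly stochastic $K\times K$ matrix is within $1/n$ of an
average of $k$ permutation matrices $\sigma_1,\ldots,\sigma_k$. Observe
that
\[
 \Bigl(\frac1k\sum_l\sigma_l\Bigr)\otimes Q_k
 =(1\otimes Q_k)\Bigl(\sum_l\sigma_l\otimes e_{ll}\Bigr)(1\otimes Q_k).
\]
The middle factor is a permutation matrix on
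$Y_n=\{1,\ldots,K\}\times\{1,\ldots,k\}$. Replacing $Q_k$ by $R_k^r$ on
the right gives an element of $S_{D^{2r}}(Y_n)$, with error at most
$2\theta^r$.

Let $V_n\xi$ be the tensor product of $W\xi$ with the constant unit
vector. Then $V_naV_n^*=WaW^*\otimes Q_k$, and the estimates above give
\[
 \dist\bigl(V_naV_n^*,S_{2D^{2r}}(Y_n)\bigr)
 \leq\frac1n+t+\frac2t\Bigl(\frac1n+2\theta^r\Bigr).
\]
Choose first $t$ and then $r$ so that the right side is less than
$\varepsilon/2$ for all large $n$. The remaining finitely many $n$ are
covered by taking $m\geq|Y_n|$. For a complex contraction, treat the
entrywise real and imaginary parts separately and double $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
By Lemma~\ref{lem:examples} and Theorem~\ref{thm:atomic}, each of (1) and
(2) implies (3).

Assume (3), so that $A$ embeds into a product
$\prod_\alpha M_{n_\alpha}(\C)$. Put $I=\bigsqcup_\alpha Y_{n_\alpha}$.
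The map
\[
 (a_\alpha)_\alpha\longmapsto
 \bigoplus_\alpha V_{n_\alpha}a_\alpha V_{n_\alpha}^*
\]
is an injective $*$-homomorphism. Its range lies in $S(I)$, because the
integer $m$ in Proposition~\ref{prop:nishikawa} depends only on
$\varepsilon$. This proves (2).

The algebra $S(I)$ is the uniform Roe algebra of the largest uniformly
locally finite coarse structure on $I$. It is therefore the reduced
algebra of the coarse groupoid of that structure, which is locally
compact, Hausdorff, principal and \'etale; see \cite[Section~3]{STY} and
\cite[Proposition~10.29]{Roe}. Thus (2) implies (1), with a groupoid of
the stated kind.

Finally, an $AW^*$-algebra is residually finite-dimensional exactly when
$M_0=0$ in \eqref{eq:types}, that is, when it is finite of type~I.
\end{proof}

\begin{corollary}[Vanishing of homomorphisms]
Let $A$ be a Grothendieck $C^*$-algebra with no nonzero finite-dimensional
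representation. Then every $*$-homomorphism from $A$ into a reduced
twisted groupoid algebra, or into an algebra with controlled propagation,
is zero. This applies to all von Neumann algebras without a finite
type~$\mathrm I$ summand, to their quotients, and to the ultrapowers of
the CAR algebra over free ultrafilters on $\mathbb N$.
\end{corollary}

\begin{proof}
The image of such a homomorphism is Grothendieck, hence residually
finite-dimensional by Theorem~\ref{thm:embedding}, hence zero. Each of the
listed algebras contains a unital copy of $M_{2^k}(\C)$ for every $k$.
\end{proof}

\begin{remark}[The role of the norm]
Theorem~\ref{thm:embedding}, unlike Theorem~\ref{thm:main}, does not
extend to all norms above the reduced one. Let $M$ be a nonzero von
Neumann algebra and let $\mathbb F$ be the free group on the set of its
unitaries. Let $Q$ be the closure of the diagonal image of
$\C[\mathbb F]$ in $\Cr(\mathbb F)\oplus M$. Both coordinate maps are
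surjective on $Q$. Since $\mathbb F$ is infinite,
Theorem~\ref{thm:main} shows that $Q\to M$ is not injective. Its kernel is
a nonzero ideal of the simple algebra $\Cr(\mathbb F)$ \cite{Powers}, so
$Q=\Cr(\mathbb F)\oplus M$. Thus every von Neumann algebra is a direct
summand of a completion as in Theorem~\ref{thm:main}(1). We do not
determine which von Neumann algebras embed into \emph{full} groupoid
algebras.
\end{remark}

\appendix

\section{\texorpdfstring{$SAW^*$}{SAW*}-algebras and the corona setting}
\label{sec:saw}

A $C^*$-algebra is an \emph{$SAW^*$-algebra} if, for any two orthogonal
positive elements $a$ and $b$, it contains a positive contraction $e$ with
$ea=a$ and $eb=0$. Pedersen \cite{Pedersen} introduced this class and
proved that it contains the corona of every $\sigma$-unital $C^*$-algebra.
Commutative $SAW^*$-algebras are Grothendieck by work of And\^o and of
Seever \cite{Seever}. The general case is left undecided in \cite{Kania}.
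We settle it by a gliding-hump argument of the kind used in the
commutative case.

The input is Pfitzner's theorem \cite[Theorem~1]{Pfitzner}: if a bounded
subset $\mathcal K$ of the dual of a $C^*$-algebra is not relatively
weakly compact, then there are pairwise orthogonal self-adjoint
contractions $x_k$ with
$\inf_k\sup_{\varphi\in\mathcal K}|\varphi(x_k)|>0$.

\begin{theorem}
\label{thm:saw}
Every $SAW^*$-algebra $A$ is Grothendieck.
\end{theorem}

\begin{proof}
We use the defining property in the following form, obtained by taking
weighted sums. If $\mathcal X$ and $\mathcal Y$ are countable sets of
positive elements with $\mathcal X\mathcal Y\subseteq\{0\}$, then some
positive contraction acts as a unit on $\mathcal X$ and annihilates
$\mathcal Y$.

Suppose that $(\varphi_n)$ is weak-$*$ null but not weakly null. We may
assume that the $\varphi_n$ are self-adjoint and of norm at most one. They
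do not form a relatively weakly compact set, so Pfitzner's theorem
applies. The resulting sequence $(x_k)$ is weakly null. After passing to
subsequences, taking positive or negative parts, and changing signs, we
obtain $\theta>0$ and pairwise orthogonal positive contractions $x_n$ with
$\varphi_n(x_n)>\theta$ for all $n$. Put $\varepsilon=\theta/4$ and
$\rho_n=\varphi_n^++\varphi_n^-$. Then $\|\rho_n\|\leq1$, and
$|\varphi_n(c)|\leq\rho_n(c')$ whenever $0\leq c\leq c'$.

\smallskip
\noindent\emph{The recursion.}
Put $I_0=\mathbb N$. We construct $n_j\in I_{j-1}$, infinite sets
$I_j\subseteq\{n\in I_{j-1}:n>n_j\}$, and positive contractions
$a_j,b_j\in C^*(x_{n_j})$ and $e_j\in A$ such that:
\begin{enumerate}
\item $b_ja_j=a_j$, $\varphi_{n_j}(a_j)>\theta$, and
      $|\varphi_{n_j}(a_1+\cdots+a_{j-1})|<\varepsilon$;
\item $\rho_n(b_j-a_j)<2^{-j}\varepsilon$ for $n\in I_j\cup\{n_j\}$;
\item $e_jx_n=x_n$ for $n\in I_j$, $e_jx_n=0$ for $n\notin I_j$, and
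      $\rho_{n_j}(e_j)<\varepsilon$.
\end{enumerate}

At stage $j$, use weak-$*$ convergence to choose $n_j\in I_{j-1}$
satisfying the last condition in (1). On $C^*(x_{n_j})$, the functional
$\varphi_{n_j}$ is given by a signed measure $\omega$ on $(0,1]$. Since
$\int_0^1\omega((t,1])\,dt=\varphi_{n_j}(x_{n_j})>\theta$, there is
$t\in(0,1)$ with $\omega((t,1])>\theta$. Let
$g_k\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on
$[0,t+2^{-k-1}]$ and to $1$ on $[t+2^{-k},\infty)$. Put
$h_k=g_k(x_{n_j})$. Then
\[
 h_{k+1}h_k=h_k,
 \qquad
 \sum_k\rho_n(h_{k+1}-h_k)\leq1\quad\text{for every }n.
\]
For all $k$ beyond some $k_0$, we have $\varphi_{n_j}(h_k)>\theta$ and
$\rho_{n_j}(h_{k+1}-h_k)<2^{-j}\varepsilon$.

Fix an integer $l>2^j/\varepsilon$. For each $n$, some
$k\in\{k_0+1,\ldots,k_0+l\}$ satisfies $\rho_n(h_{k+1}-h_k)\leq1/l$. One
such $k$ works for all $n$ in an infinite set
$I'\subseteq\{n\in I_{j-1}:n>n_j\}$. Put $a_j=h_k$ and $b_j=h_{k+1}$.

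Split $I'$ into infinite sets $T_1,\ldots,T_l$. Choose positive
contractions $f_1,\ldots,f_l$ successively, so that $f_p$ is a unit for
the $x_n$ with $n\in T_p$ and annihilates both the other $x_n$ and
$f_1,\ldots,f_{p-1}$. The $f_p$ are pairwise orthogonal, so
$\rho_{n_j}(f_p)\leq1/l<\varepsilon$ for some $p$. Setting $I_j=T_p$ and
$e_j=f_p$ completes stage $j$.

\smallskip
\noindent\emph{The limiting element.}
The element $c_j=b_1+\cdots+b_j+e_j$ is a sum of orthogonal positive
contractions. It satisfies $c_ja_i=a_i$ for every $i$, because
$n_i\in I_j$ when $i>j$. Choose a positive contraction $w$ with $wc_j=c_j$
for all $j$. Then $w-c_j\geq0$ and $(w-c_j)a_i=0$. Hence there is a
positive contraction $v$ with $va_i=a_i$ and $v(w-c_j)=0$ for all $i$ and
$j$.

Put $y=wvw$. Then $ya_i=a_i$ for all $i$, and $y=c_jvc_j\leq c_j$ for all
$j$. It follows that
\[
        0\leq y-\sum_{i\leq j}a_i\leq\sum_{i\leq j}(b_i-a_i)+e_j .
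\]
By (2) and (3), the value of $\rho_{n_j}$ on the right side is less than
$2\varepsilon$. Together with (1), this gives
$\varphi_{n_j}(y)>\theta-3\varepsilon=\varepsilon$ for every $j$. This
contradicts the weak-$*$ convergence of $(\varphi_n)$ to zero.
\end{proof}

\begin{corollary}[Coronas]
Let $A$ be an $SAW^*$-algebra, for example the corona of a $\sigma$-unital
$C^*$-algebra. If $A$ is a full, reduced or essential twisted groupoid
algebra, then it is subhomogeneous. It embeds into a reduced twisted
groupoid algebra if and only if it is residually finite-dimensional.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:saw} with Theorems~\ref{thm:main}
and~\ref{thm:embedding}.
\end{proof}

\end{document}
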